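\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hess}{\mathrm{Hess}}
\DeclareMathOperator{\Crit}{\mathrm{Crit}}
\DeclareMathOperator{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Critical values of harmonic forms versus Hsiang's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Chebyshev polynomial of degree three has the classical property that all its critical values have the same absolute value. In homogeneous form, the harmonic cubic $x^3-3xy^2$ has only the critical values $\pm1$ on the unit circle. Cartan's isoparametric cubics [C] have the same property on higher dimensional spheres. More generally, a nonzero harmonic cubic form $u$ on $\R^n$ is called a {\it Hsiang cubic} if
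\begin{equation}\label{hsiang}
\langle \Hess u(x)\,\nabla u(x),\nabla u(x)\rangle=\lambda\,|x|^2u(x)
\end{equation}
for a constant $\lambda$. This equation comes from Hsiang's work on cubic minimal cones [H]; we refer to [NTV] for its theory. A Hsiang cubic has no critical values on the unit sphere other than $0$ and $\pm M$, where $M$ is its maximum (cf. Lemma \ref{peirce}). Tkachev recently studied Hsiang cubics as spherical Chebyshev polynomials and asked for the converse [T, Problem 11.3(a)]: if a harmonic cubic has only the critical values $\pm M$ and $0$ on the sphere, must it be a Hsiang cubic?

{\it We show that the answer is negative and that, once the dimension is allowed to be large, harmonicity places no restriction at all on the positive critical values of a cubic. In particular, there are harmonic forms of every odd degree with exactly two critical points on the sphere.}

Let $d\geq3$ be odd and let $f$ be a form of degree $d$ on $\R^l$. Assume that the map $\nabla f:\R^l\to\R^l$ vanishes only at the origin and is not surjective. Our main result asserts that, for every sufficiently large $n$, the form $f$ extends to a harmonic form on $\R^n$ which has no new critical points on the sphere (cf. Theorem \ref{main}).

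Taking $l=1$, we obtain a nonempty open set of harmonic forms of degree $d$ whose only critical points are one maximum and one minimum (cf. Corollary \ref{two}). Without harmonicity such forms are easy to find, for example $x_1|x|^{d-1}$, but the harmonic component of this example is zero. The closest earlier result that we know concerns the opposite extreme: Kozhasov [K] constructed harmonic forms with the largest possible finite number of critical points. We also mention Lewy's spherical harmonics of odd degree on $S^2$ with two nodal domains [L], and the eigenfunctions with boundedly many critical points on a Liouville torus due to Jakobson and Nadirashvili [JN].

The proof uses the rotation invariant harmonic extension of a form to $k$ additional variables. As $k\to\infty$, this extension is governed by a combination of Hermite polynomials. This is the classical passage from spherical harmonics to Hermite polynomials, which goes back to Mehler [M]. The point is that in several variables a combination of Hermite polynomials of one odd degree can have no real critical point at all (cf. Lemma \ref{seed}).

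In Section 5 we specialize to cubics. For every $n\geq10^6$, the counterexamples to Tkachev's question contain a nonempty open subset of the space of harmonic cubics on $\R^n$ (cf. Theorem \ref{answer}). Moreover, every nonempty finite set of positive numbers is the set of positive critical values of some harmonic cubic (cf. Proposition \ref{values}).

If $0$ is allowed as a critical value, much smaller and more elementary counterexamples exist. In Section 6 we give some, depending on all the variables, in every dimension $n\geq5$. They form continuous families for $n\geq6$ (cf. Proposition \ref{small}).

\section{Notation}

We denote by $\cP_d(\R^m)$ the space of real homogeneous polynomials of degree $d$ on the Euclidean space $\R^m$, and by $\cH_d(\R^m)$ the subspace killed by the Laplacian $\Delta$. {\it Throughout, $d\geq3$ is an odd integer.}

For $v\in\cP_d(\R^m)$, let $\Crit(v)$ be the set of critical points of the restriction of $v$ to the unit sphere $S^{m-1}$. The {\it critical values} of $v$ are its values on this set. A unit vector $c$ lies in $\Crit(v)$ if and only if $\nabla v(c)$ is a multiple of $c$. In this case, by Euler's identity,
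\begin{equation}\label{euler}
\nabla v(c)=d\,v(c)\,c .
\end{equation}
The critical point $c$ is {\it nondegenerate} if the operator
\begin{equation}\label{sphess}
\Hess v(c)-d\,v(c)\,I
\end{equation}
is invertible on $c^\perp$. For $m=1$, both points of $S^0$ count as nondegenerate critical points.

Two forms are {\it congruent} if they differ by an orthogonal transformation and a nonzero scalar. A form {\it depends on all the variables} if none of its derivatives in a nonzero direction vanishes identically.

\section{Harmonic Extension and Hermite Transform}

\begin{definition}\label{defi}
Let $v$ be a form on $\R^m$ and let $k\geq1$. The {\it harmonic extension} of $v$ to $\R^m\times\R^k$ is
$$
E_kv(x,z):=\sum_{j\geq0}\frac{(-1)^j\,|z|^{2j}\,\Delta^jv(x)}{2^j\,j!\;k(k+2)\cdots(k+2j-2)},
$$
where the term with $j=0$ is $v(x)$. It is a form of the same degree as $v$. It is harmonic because $\Delta|z|^{2j}=2j(k+2j-2)|z|^{2j-2}$.

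The {\it Hermite transform} of $v$ is the polynomial
$$
\hat v(x,r):=\sum_{j\geq0}\frac{(-r)^j}{2^j\,j!}\,\Delta^jv(x),\qquad r\geq0 .
$$
It is homogeneous of the same degree as $v$ if $r$ is given the weight $2$. We call $v$ {\it regular} if
$$
\nabla_x\hat v(x,r)\neq0\quad\text{for all }(x,r)\neq(0,0)\text{ with }r\geq0 .
$$
Taking $r=0$, we see that the gradient of a regular form vanishes only at the origin.
\end{definition}

Since $\hat v=e^{-r\Delta/2}v$, the Hermite transform is multiplicative on products of forms in disjoint sets of variables. In one variable, the transform of $x^a$ is the Hermite polynomial $H_a(x,r)$, which satisfies
\begin{equation}\label{hermite}
H_0=1,\qquad H_1=x,\qquad H_{a+1}=xH_a-arH_{a-1},\qquad \partial_xH_a=aH_{a-1}.
\end{equation}
For $r>0$, the recurrence shows that $H_a$ and $H_{a+1}$ have no common zero.

\begin{proposition}\label{extend}
Let $v\in\cP_d(\R^m)$ be regular. Then, for all sufficiently large $k$,
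$$
\Crit(E_kv)=\Crit(v)\times\{0\},
$$
and every nondegenerate critical point of $v$ is nondegenerate for $E_kv$.
\end{proposition}

\begin{proof}
Write $E_kv(x,z)=V_k(x,|z|^2/k)$, where
$$
V_k(x,r)=\sum_{j\geq0}\frac{k^j}{k(k+2)\cdots(k+2j-2)}\cdot\frac{(-r)^j}{2^j\,j!}\,\Delta^jv(x).
$$
The coefficients of $V_k$ converge to those of $\hat v$ as $k\to\infty$.

Suppose that $(x,z)$ is a critical point with $z\neq0$, and put $r=|z|^2/k$. We have $\nabla_zE_kv=\frac2k(\partial_rV_k)\,z$, so the Lagrange multiplier is $\frac2k\partial_rV_k(x,r)$. Hence
\begin{equation}\label{off}
\nabla_xV_k(x,r)-\frac2k\,\partial_rV_k(x,r)\,x=0 .
\end{equation}
The left side is weighted homogeneous of degree $d-1$. It therefore also has a zero on the compact set $\{|x|^2+r=1,\ r\geq0\}$. But on this set it converges uniformly to $\nabla_x\hat v$, which has no zero there. Thus, for large $k$, all the critical points have $z=0$.

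Since $E_kv$ is even in $z$, a point $(c,0)$ is critical if and only if $c\in\Crit(v)$. For the same reason, the operator \eqref{sphess} for $E_kv$ at $(c,0)$ is the direct sum of the corresponding operator for $v$ and of the scalar
$$
-\frac1k\Delta v(c)-d\,v(c)
$$
acting on $\R^k$. By \eqref{euler}, $d\,|v(c)|=|\nabla v(c)|$, which is bounded below on the sphere by a positive constant. So this scalar is nonzero for large $k$, uniformly in $c$.
\end{proof}

A form in one variable is never regular, since $H_{d-1}(x,1)$ has real roots. The next lemma shows that regular forms do exist in more variables.

\begin{lemma}\label{seed}
There exists a regular form $w\in\cP_d(\R^{2d+2})$.
\end{lemma}

\begin{proof}
Let $y=(y_1,y_2)$ and let $h_1,\dots,h_{2d}$ be the forms $\pm y_1^ay_2^{d-1-a}$, $0\leq a\leq d-1$. Their Hermite transforms are
$$
\pm H_a(y_1,r)\,H_{d-1-a}(y_2,r).
$$
We claim that these have no common zero $(y,r)\neq(0,0)$ with $r\geq0$.

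For $r=0$, this follows by taking $a=0$ and $a=d-1$. Let $r>0$. For a real number $s$, the set of $a\in\{0,\dots,d-1\}$ with $H_a(s,r)=0$ contains neither $0$ nor two consecutive integers. Since $d$ is odd, it has at most $(d-1)/2$ elements. Thus the above product vanishes for at most $d-1$ of the $d$ values of $a$, which proves the claim.

The family $\{h_i\}$ is stable under change of sign. By the claim, compactness and homogeneity, there is a $b>0$ such that
$$
\max_i\,\hat h_i(y,r)\geq b\,(|y|^2+r)^{(d-1)/2}.
$$
Further, $H_{d-1}$ is monic of even degree in its first variable. So there is a $B>0$ with $H_{d-1}(s,r)\geq-B\,r^{(d-1)/2}$ for all $s\in\R$ and $r\geq0$. Fix $0<\epsilon<b/(dB)$ and define
$$
w(x,y):=\sum_{i=1}^{2d}\bigl(\epsilon\,x_i^d+x_i\,h_i(y)\bigr),\qquad x\in\R^{2d}.
$$
By \eqref{hermite},
$$
\partial_{x_i}\hat w=\epsilon d\,H_{d-1}(x_i,r)+\hat h_i(y,r).
$$
If $(y,r)\neq(0,0)$, this is positive for an index $i$ which maximizes $\hat h_i(y,r)$. If $(y,r)=(0,0)$, it equals $\epsilon d\,x_i^{d-1}$, which is nonzero for some $i$ unless $x=0$. Hence $w$ is regular.
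\end{proof}

\section{Main Result}

\begin{definition}\label{adm}
A form $f\in\cP_d(\R^l)$ is called {\it admissible} if the map $\nabla f:\R^l\to\R^l$ vanishes only at the origin and is not surjective.
\end{definition}

For example, $f$ is admissible if one of its partial derivatives is positive away from the origin. We now adjoin to an admissible form the variables of Lemma \ref{seed}. This makes it regular and creates no critical points.

\begin{proposition}\label{adjoin}
Let $f\in\cP_d(\R^l)$ be admissible. Then there is a regular form $v\in\cP_d(\R^l\times\R^{2d+2})$ such that
$$
v(t,0)=f(t)\qquad\text{and}\qquad \Crit(v)=\Crit(f)\times\{0\}.
$$
Moreover, every nondegenerate critical point of $f$ is nondegenerate for $v$.
\end{proposition}

\begin{proof}
The image of $\nabla f$ is stable under multiplication by nonnegative numbers. So there is a unit vector $e$ such that no negative multiple of $e$ lies in the image. Then $\nabla f(t)+se$ has no zero on the compact set $\{|t|^{d-1}+s=1,\ s\geq0\}$. By homogeneity, there is an $a>0$ with
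\begin{equation}\label{omit}
|\nabla f(t)+se|\geq a\,(|t|^{d-1}+s),\qquad\text{for all }t\in\R^l,\ s\geq0 .
\end{equation}

Let $w$ be as in Lemma \ref{seed} and denote its variable by $\xi$. Put $q(\xi):=|\xi|^{d-1}$, which is a form since $d$ is odd. For $0<\delta\leq1\leq D$, define
\begin{equation}\label{F}
F(t,\xi):=D\,f(t)+\delta\,\langle e,t\rangle\,q(\xi)+w(\xi).
\end{equation}
We show that $v=F/D$ has the required properties if first $\delta$ is chosen small and then $D$ large.

\vskip1ex
(a) {\it Regularity.} We have
$$
\hat F=D\,\hat f(t,r)+\delta\,\langle e,t\rangle\,\hat q(\xi,r)+\hat w(\xi,r).
$$
Put $\rho:=(|\xi|^2+r)^{1/2}$. By homogeneity and the regularity of $w$, there are constants $b,C>0$ with
$$
|\nabla_\xi\hat w|\geq b\,\rho^{d-1},\qquad|\hat q|\leq C\rho^{d-1},\qquad|\nabla_\xi\hat q|\leq C\rho^{d-2}.
$$
The difference $\nabla_t\hat f(t,r)-\nabla f(t)$ is a sum of terms of size $O(r^j|t|^{d-1-2j})$ with $1\leq j\leq(d-1)/2$. Since $r\leq\rho^2$, the inequality \eqref{omit} with $s=0$ gives a constant $T$, independent of $\delta$ and $D$, such that
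$$
|\nabla_t\hat f(t,r)|>C\rho^{d-1}\qquad\text{whenever }|t|>T\rho .
$$
Fix $\delta\leq1$ with $0<\delta<b/(TC)$, and let $(t,\xi,r)\neq(0,0,0)$. If $|t|>T\rho$, then
$$
\nabla_t\hat F=D\,\nabla_t\hat f+\delta\,\hat q\,e\neq0 .
$$
If $|t|\leq T\rho$, then $\rho>0$ and
$$
|\nabla_\xi\hat F|\geq(b-\delta TC)\,\rho^{d-1}>0 .
$$
Thus $F$ is regular for every $D\geq1$.

\vskip1ex
(b) {\it Critical points with $\xi\neq0$.} Suppose that there is one. After rescaling it, we get $\nabla F(t,\xi)=\mu\,(t,\xi)$ with $|\xi|=1$. Taking the inner product of the $\xi$-component with $\xi$, we find
$$
\mu=\delta(d-1)\langle e,t\rangle+d\,w(\xi).
$$
Hence $|\mu|\leq B(1+|t|)$, where $B$ is independent of $D$. The $t$-component reads $D\nabla f(t)+\delta e=\mu t$. By \eqref{omit},
\begin{equation}\label{ineq}
a\,(D|t|^{d-1}+\delta)\leq B\,(|t|+|t|^2).
\end{equation}
The term $a\delta$ forces $|t|\geq t_0$ for some $t_0>0$ independent of $D$. Dividing \eqref{ineq} by $|t|^{d-1}$ and using $d\geq3$, we obtain
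$$
aD\leq B\,(t_0^{2-d}+t_0^{3-d}).
$$
This fails for large $D$.

\vskip1ex
(c) {\it Critical points with $\xi=0$.} Since $F-Df$ vanishes to second order along $\xi=0$, a point $(c,0)$ is critical if and only if $c\in\Crit(f)$. At such a point, the operator \eqref{sphess} for $F$ is the direct sum of $D$ times the operator for $f$ and of
$$
\delta\,\langle e,c\rangle\Hess q(0)-dD\,f(c)\,I .
$$
The first term has norm at most $2$. By \eqref{euler} and \eqref{omit}, $d\,|f(c)|\geq a$. So this block is invertible as soon as $aD>2$. This proves the proposition.
\end{proof}

Applying Proposition \ref{extend} to the form $v$ of Proposition \ref{adjoin}, with $k=n-l-2d-2$, we obtain the following theorem.

\begin{theorem}\label{main}
Let $d\geq3$ be odd and let $f\in\cP_d(\R^l)$ be admissible. Then, for every sufficiently large $n$, there is a harmonic form $u\in\cH_d(\R^n)$ such that
$$
u_{|\R^l}=f\qquad\text{and}\qquad\Crit(u)=\Crit(f),
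$$
where $\R^l$ is regarded as a coordinate subspace of $\R^n$. Every nondegenerate critical point of $f$ is nondegenerate for $u$.
\end{theorem}

\begin{corollary}\label{two}
Let $d\geq3$ be odd.

(a) For every sufficiently large $n$, there is a nonempty open subset of $\cH_d(\R^n)$ consisting of forms with exactly two critical points on $S^{n-1}$, both nondegenerate.

(b) Every form $g\in\cP_d(\R^j)$, admissible or not, is the restriction to a linear subspace of a harmonic form with exactly two critical points.
\end{corollary}

\begin{proof}
(a): The form $f=t^d$ on $\R$ is admissible and $\Crit(f)=\{\pm1\}$. Apply Theorem \ref{main} to it. Having exactly two critical points, both nondegenerate, is an open condition in $C^2(S^{n-1})$.

(b): The form constructed in (a) is $u=E_kv$, and we may take $k\geq j+1$. It vanishes on the subspace $\{0\}\times\R^k$, since each nonzero $\Delta^iv$ has odd degree. Regard $E_1g$ as a harmonic form in the first $j+1$ of these $k$ variables. For small $\epsilon>0$, the form $u+\epsilon E_1g$ has exactly two critical points. Hence so does $\epsilon^{-1}u+E_1g$, and its restriction to $\{0\}\times\R^j$ is $g$.
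\end{proof}

\section{Specialization of Theorem \ref{main} to cubics}

The following properties of Hsiang cubics are known (cf. [NTV] and [T]). We include the short proof.

\begin{lemma}\label{peirce}
Let $u$ be a Hsiang cubic and let $c\in\Crit(u)$ with $u(c)\neq0$.

(a) The constant in \eqref{hsiang} is $\lambda=54\,u(c)^2$. In particular, all the nonzero critical values of $u$ have the same absolute value.

(b) The eigenvalues of $L_c:=\Hess u(c)/(6u(c))$ on $c^\perp$ belong to $\{-1,-\frac12,\frac12\}$.
\end{lemma}

\begin{proof}
We have $\nabla u(c)=3u(c)c$ and $\Hess u(c)\,c=6u(c)c$. Substituting these in \eqref{hsiang} gives (a).

For (b), rescale $u$ so that $u(c)=1$. Put $x\circ y:=\frac16\Hess u(x)\,y$ and $x^2:=x\circ x$. The trilinear form $\langle x\circ y,z\rangle$ is symmetric, $u(x)=\langle x^2,x\rangle$ and $c^2=c$. The equation \eqref{hsiang} becomes $\langle x\circ x^2,x^2\rangle=|x|^2\langle x^2,x\rangle$. Taking gradients, we get
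$$
x^2\circ x^2+4\,x\circ(x\circ x^2)=2\langle x^2,x\rangle\,x+3|x|^2x^2 .
$$
Differentiate this at $c$ along a nonzero vector $y\perp c$ with $c\circ y=\mu y$. The result is
$$
4\mu^2+4(\mu+\mu^2+2\mu^3)=2+6\mu,
$$
i.e., $(\mu+1)(4\mu^2-1)=0$.
\end{proof}

We now carry out the construction of Section 4 for $f=t^3$ with explicit constants. Let $\xi=(x_1,\dots,x_6,y_1,y_2)$ and define
\begin{align*}
w(\xi)&:=\frac1{12}\sum_{i=1}^6x_i^3+(x_1-x_2)\,y_1^2+(x_3-x_4)\,y_2^2+(x_5-x_6)\,y_1y_2,\\
F(t,\xi)&:=400\,t^3+\frac1{512}\,t\,|\xi|^2+w(\xi),\\
u_k(t,\xi,z)&:=E_kF=F(t,\xi)-\frac{|z|^2}{2k}\,\Delta F(t,\xi),\qquad z\in\R^k .
\end{align*}

\begin{theorem}\label{answer}
Let $n=k+9\geq10^6$. Every harmonic cubic on $\R^n$ sufficiently close to $u_k$ has exactly two critical points on the sphere, and hence only the critical values $\pm M$. None of these cubics is a Hsiang cubic. In particular, {\rm[T, Problem 11.3(a)]} has a negative answer.
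\end{theorem}

\begin{proof}
We first estimate $\nabla_\xi\hat w$. For $r\geq0$, put
$$
A:=\max\bigl(|y_1^2-r|,\,|y_2^2-r|,\,|y_1y_2|\bigr),\qquad G:=|\nabla_\xi\hat w(\xi,r)| .
$$
Then $A\geq r/2$: otherwise $y_1^2,y_2^2>r/2$, and so $|y_1y_2|>r/2$. The derivatives $\partial_{x_i}\hat w$ are obtained by adding to $(x_i^2-r)/4$ the six numbers $\pm(y_1^2-r)$, $\pm(y_2^2-r)$, $\pm y_1y_2$. Hence $G\geq A-r/4\geq A/2$. It follows that
$$
r\leq4G\qquad\text{and}\qquad|y|^2\leq2r+2A\leq12G .
$$
Adding the derivatives in pairs, we get $x_{2j-1}^2+x_{2j}^2\leq8G+2r\leq16G$ for $j=1,2,3$. Thus, with $\rho^2=|\xi|^2+r$,
\begin{equation}\label{G}
G\geq\rho^2/64 .
\end{equation}

For cubics, the polynomial $V_k$ in the proof of Proposition \ref{extend} equals the Hermite transform. Here
$$
\hat F=400\,(t^3-3rt)+\frac1{512}\,t\,(|\xi|^2-8r)+\hat w,\qquad|\partial_r\hat F|\leq1201\,|t|+3\rho .
$$
If $|t|\leq2\rho$, then by \eqref{G},
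$$
|\nabla_\xi\hat F|\geq\frac{\rho^2}{128},\qquad\text{whereas}\qquad\frac2k\,|\partial_r\hat F|\,|\xi|\leq\frac{4810}{k}\,\rho^2 .
$$
If $|t|>2\rho$, then
$$
\partial_t\hat F\geq800\,t^2,\qquad\text{whereas}\qquad\frac2k\,|\partial_r\hat F|\,|t|\leq\frac{2405}{k}\,t^2 .
$$
Since $k>128\cdot4810$, the equation \eqref{off} has no solution with $r>0$. So $u_k$ has no critical point with $z\neq0$.

Next, suppose that $F$ has a critical point with $\xi\neq0$. Rescale it so that $|\xi|=1$ and eliminate the multiplier $\mu$, as in part (b) of the proof of Proposition \ref{adjoin}. This gives
$$
\Bigl(1200-\frac1{256}\Bigr)t^2-3\,w(\xi)\,t+\frac1{512}=0 .
$$
On the unit sphere, $|w|\leq\frac1{12}|x|^3+\sqrt2\,|x|\,|y|^2<1$. The discriminant is therefore less than $9-4\cdot1199/512<0$, a contradiction.

Thus $\Crit(u_k)=\{\pm c\}$, where $c=(1,0,0)$. The eigenvalues of $L_c$ on $c^\perp$ are
$$
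\frac1{512\cdot1200}\quad\text{(in the $\xi$-directions)},\qquad-\frac{1200+\frac1{64}}{1200\,k}\quad\text{(in the $z$-directions)} .
$$
Both lie in the interval $(-\frac12,\frac12)$. The operator \eqref{sphess} at $c$ equals $6u_k(c)(L_c-\frac12I)$, so $\pm c$ are nondegenerate. Hence every nearby cubic has exactly two critical points, and the corresponding eigenvalues still lie in $(-\frac12,\frac12)$. By Lemma \ref{peirce}(b), it is not a Hsiang cubic.
\end{proof}

\begin{proposition}\label{values}
Let $0<a_0<a_1<\dots<a_p$ be any real numbers. For every sufficiently large $n$, there is a harmonic cubic on $\R^n$ whose set of critical values is exactly $\{\pm a_0,\dots,\pm a_p\}$.
\end{proposition}

\begin{proof}
We may assume that $a_0=1$. The function $4\mu^3/(3\mu-1)$ increases from $1$ to $\infty$ on $[\frac12,\infty)$. So there are distinct numbers $\mu_1,\dots,\mu_p>\frac12$ with $4\mu_i^3/(3\mu_i-1)=a_i^2$. Consider
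$$
f(t,y):=t^3+3t\sum_{i=1}^p\mu_iy_i^2 .
$$
It is admissible, since $\partial_tf$ is positive definite. By \eqref{euler}, its critical points are the unit vectors satisfying
$$
t^2+\sum_i\mu_iy_i^2=ft,\qquad2\mu_ity_i=fy_i\quad(1\leq i\leq p).
$$
The first equation shows that $t\neq0$. The others then show that at most one $y_i$ is nonzero. If $y=0$, then $f=\pm1$. If $y_i\neq0$, the equations amount to $f=2\mu_it$ and $\mu_iy_i^2=(2\mu_i-1)t^2$. These have solutions on the unit sphere, at which $t^2=\mu_i/(3\mu_i-1)$ and $f=\pm a_i$. Now apply Theorem \ref{main}.
\end{proof}

\section{Counterexamples in small dimensions}

In this section $0$ is allowed to be a critical value. Adding an unused variable to a Hsiang cubic then gives a counterexample for a trivial reason, as $L_c$ acquires the eigenvalue $0$. We therefore consider only cubics which depend on all the variables.

\begin{proposition}\label{small}
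Let $n\geq5$ and let $\mu_1,\dots,\mu_{n-3}\in(0,\frac12]$ have sum $1$. Then
$$
u:=x^3-3x\,(y_1^2+y_2^2)+3x\sum_{i=1}^{n-3}\mu_iz_i^2
$$
is a harmonic cubic on $\R^n$ which depends on all the variables. Its critical values are exactly $0$ and $\pm1$, and it is not a Hsiang cubic.

Two such cubics are congruent only if their parameters agree up to order. Thus, for $n\geq6$, their congruence classes form a family with $n-4$ parameters.
\end{proposition}

\begin{proof}
We have $\Delta u=6x(1-2+\sum\mu_i)=0$. The critical points are the unit vectors satisfying
$$
x^2-|y|^2+\sum_i\mu_iz_i^2=ux,\qquad-2xy=uy,\qquad2\mu_ixz_i=uz_i .
$$
The points with $x=0$ and $|y|^2=\sum\mu_iz_i^2$ give the critical value $0$.

Now let $u\neq0$, so that $x\neq0$. Suppose that some $z_j\neq0$. Then $u=2\mu_jx$, and the second equation gives $y=0$. The first equation becomes
$$
(1-2\mu_j)\,x^2+\sum_i\mu_iz_i^2=0,
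$$
which is impossible. Hence $z=0$. If $y=0$, then $u=\pm1$. If $y\neq0$, then $u=-2x$ and $|y|^2=3x^2$, so again $u=\pm1$.

At the critical point $c$ given by $x=-\frac12$, $y=(\frac{\sqrt3}2,0)$, $z=0$, we have $u(c)=1$. The operator $L_c$ has the eigenvalue $-\mu_i/2\in[-\frac14,0)$ in the $z_i$-direction. By Lemma \ref{peirce}(b), $u$ is not a Hsiang cubic.

Finally,
$$
\frac1{36}\tr\bigl((\Hess u)^2\bigr)=\Bigl(3+\sum_i\mu_i^2\Bigr)x^2+2|y|^2+2\sum_i\mu_i^2z_i^2 .
$$
This quadratic form is positive definite, so $u$ depends on all the variables. All these cubics have maximum $1$, so the scalar in a congruence between two of them is $\pm1$. Such a congruence therefore preserves the eigenvalues of the above quadratic form, and the $n-3$ smallest of these are the numbers $2\mu_i^2$.
\end{proof}

In all the counterexamples above, the points of maximum lie in a proper subspace. Excluding this does not change the answer.

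\begin{proposition}\label{orbit}
Let $p,q\geq2$ and consider the harmonic cubic
$$
u(X,y,z):=\sum_{i,j}X_{ij}\,y_i\,z_j\qquad\text{on }\R^{p\times q}\oplus\R^p\oplus\R^q .
$$
Its critical values are $0$ and $\pm3^{-3/2}$. Its points of maximum form a single orbit of $\mathrm{O}(p)\times\mathrm{O}(q)$ and span the whole space. It is not a Hsiang cubic.
\end{proposition}

\begin{proof}
The critical points are the unit vectors satisfying
$$
yz^t=3uX,\qquad Xz=3uy,\qquad X^ty=3uz .
$$
Those with $y=z=0$ give the value $0$. Let $u\neq0$. Pairing the three equations with $X$, $y$ and $z$ respectively, we get $|X|^2=|y|^2=|z|^2=\frac13$. The first equation then gives $|u|=3^{-3/2}$. Hence the points of maximum are
$$
c=(\sqrt3\,yz^t,\,y,\,z),\qquad|y|^2=|z|^2=\tfrac13 .
$$
They form one orbit. By changing the signs of $y$ and $z$, we see that their span contains $(yz^t,0,0)$, $(0,y,0)$ and $(0,0,z)$ for all such $y,z$. So it is the whole space.

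Since $p,q\geq2$, there is a nonzero matrix $X'$ with $X'z=0$ and $(X')^ty=0$. The vector $(X',0,0)$ is orthogonal to $c$ and is killed by $L_c$. By Lemma \ref{peirce}(b), $u$ is not a Hsiang cubic.
\end{proof}

\begin{remark}
The bound $10^6$ in Theorem \ref{answer} has not been optimized, and we do not determine the least dimension in which a harmonic cubic can have exactly two critical points. Nor do we decide whether counterexamples depending on all the variables exist in dimensions $3$ and $4$.
\end{remark}

\end{document}
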